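# Gauge equivalence of twisted quantum doubles without the R-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every braiding of a modular category is obtained from the given one by reversing it on a direct factor and multiplying by a bicharacter. We use this to determine, for all finite groups, which twisted quantum doubles are gauge equivalent as quasi-bialgebras to twisted doubles of abelian or elementary abelian groups. We then classify, up to gauge equivalence, all twisted doubles of elementary abelian $p$-groups and of extra-special $2$-groups. In particular, the noncommutative twisted doubles of dimension $64$ form exactly $13$ classes. Goff, Mason and Ng had shown that this number lies between $8$ and $20$.

## 1. Introduction

We work over $\mathbb C$, with finite groups and normalized cocycles. Let $\mathcal Z(G,\omega)$ be the category of finite-dimensional modules over the twisted double $D^\omega(G)$, with the conventions of [GMN]. We write

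- $(G,\omega)\cong(H,\eta)$ if some group isomorphism matches the two cohomology classes;
- $(G,\omega)\approx(H,\eta)$ if $\mathcal Z(G,\omega)$ and $\mathcal Z(H,\eta)$ are equivalent as braided tensor categories;
- $(G,\omega)\sim(H,\eta)$ if they are equivalent as tensor categories.

Each relation implies the next. The relation $\sim$ is gauge equivalence of the doubles as quasi-bialgebras, and $\approx$ is gauge equivalence respecting the $R$-matrices.

### Previous results

Let $Q\not\cong D_8$ be an extra-special $2$-group. Goff, Mason and Ng [GMN] proved that $D^\eta(Q)$ is gauge equivalent to a twisted double of an elementary abelian $2$-group if and only if the class $\eta^2$ is trivial. They also showed that the noncommutative doubles of dimension $64$ form $20$ classes under $\approx$. For $\sim$ they obtained the bounds $8$ and $20$ and left the exact number open.

Most later work concerns $\approx$. General criteria, in terms of the existence of a normal abelian subgroup with cohomological data, are due to Naidu, Nikshych and Uribe [Na, NN, U]. Classifications are known for groups of order $8$ [MU], order less than $32$ [MS] and order $p^3$ [MMU]. Braided autoequivalences in the elementary abelian and extra-special cases are studied in [MaNi]. Untwisted doubles are compared with twisted doubles of abelian groups in [LL] and [F+, Appendix D].

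Less is known about $\sim$. Mason and Ng [MNg] treated commutative doubles. Nikshych [Ni, Theorem 4.1] parametrized the braidings of a nondegenerate braided fusion category by pairs of graded subcategories. He made the answer explicit when there are no nontrivial invertible objects, and for the untwisted doubles of $S_n$, $D_8$ and $Q_8$.

### New results

If $c$ is a braiding and $b$ is a bicharacter of the universal grading group, put $c^b_{X,Y}=b(\deg X,\deg Y)\,c_{X,Y}$. Also put $c^{\rm rev}_{X,Y}=c_{Y,X}^{-1}$. Both are braidings.

**Theorem 1.** *Let $(\mathcal B,c)$ be a modular category and $c'$ any braiding of $\mathcal B$. There are a factorization $(\mathcal B,c)=(\mathcal B_1,c_1)\boxtimes(\mathcal B_2,c_2)$ into modular subcategories and a bicharacter $b$ such that*
$$c'=(c_1\boxtimes c_2^{\rm rev})^b .$$

The next theorem extends the criterion of [GMN] to all finite groups and all primes. Here $\theta$ is the ribbon twist.

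**Theorem 2.** *Let $G$ be any finite group, $n\ge0$ an integer and $N=[G,G]G^n$. The following are equivalent.*

*(a) $(G,\omega)\sim(A,\mu)$ for some abelian group $A$ with $A^n=1$ and some $\mu$.*

*(b) $(G,\omega)\approx(A,\mu)$ for some abelian group $A$ with $A^n=1$ and some $\mu$.*

*(c) $N$ is central, and each $z\in N$ supports a one-dimensional $D^\omega(G)$-module $\gamma$ with $\theta_\gamma=1$ and $\gamma^n=\mathbf 1$.*

*If $n=p$ is prime, they are also equivalent to:*

*(d) $N$ is central, $N^p=1$, and the class $\omega$ is inflated from $G/N$.*

The case $n=0$ allows arbitrary abelian $A$. The equivalence of (b), (c) and (d) is close to the criteria of [Na, NN, U]. The essential new point is that (a) suffices.

Now let $E$ be an elementary abelian $p$-group and $\zeta=e^{2\pi i/p}$. To $\mu\in H^3(E,\mathbb C^*)$ attach the $\mathbb F_p$-valued functions $t$ and $f$ given by
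$$\zeta^{t(x_1,x_2,x_3)}=\prod_{\pi\in S_3}\mu(x_{\pi1},x_{\pi2},x_{\pi3})^{\operatorname{sgn}\pi},\qquad \zeta^{f(x)}=\prod_{j=0}^{p-1}\mu(x,jx,x).$$
The form $t$ is alternating and trilinear, and the pair $(t,f)$ determines $\mu$ (see §5). Put
$$R=\{r\in E: t(r,\cdot,\cdot)=0\},\qquad \ell_r(x)=f(x+r)-f(x)-f(r).$$
Then $\Lambda(t,f)=\{\ell_r:r\in R\}$ is a subspace of $E^*$.

**Theorem 3.** *Let $\mu,\mu'\in H^3(E,\mathbb C^*)$ have pairs $(t,f)$ and $(t',f')$.*

*(1) $(E,\mu)\approx(E,\mu')$ if and only if $(E,\mu)\cong(E,\mu')$.*

*(2) $(E,\mu)\sim(E,\mu')$ if and only if $(t',f')$ is $GL(E)$-conjugate to a pair $(t,\,f_1-f_2+\sigma)$, where*

- *$(t,f)=(t_1,f_1)\oplus(t_2,f_2)$ for some decomposition $E=E_1\oplus E_2$;*
- *$\sigma$ is a sum of products of two linear forms from $\Lambda(t,f)$;*
- *$\Lambda(t,\,f_1-f_2+\sigma)=\Lambda(t,f)$.*

*In particular, if $p=2$ and $R=0$, then $(E,\mu)\sim(E,\mu')$ implies $(E,\mu)\cong(E,\mu')$.*

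For extra-special groups we determine the whole gauge class, for every cocycle. Let $\kappa\in H^3(D_8,\mathbb C^*)$ be inflated from the nontrivial class of $D_8/C_4$.

**Theorem 4.** *Let $Q$ be an extra-special $2$-group, $V=Q/Z(Q)$, and $q:V\to\mathbb F_2$ the squaring form. Let $\eta\in H^3(Q,\mathbb C^*)$, and let $(G,\omega)$ be arbitrary.*

*(1) Suppose $\eta$ is inflated from a class $\bar\eta$ on $V$. Then $(G,\omega)\sim(Q,\eta)$ if and only if $(G,\omega)\approx(Q,\eta)$. Two such inflated pairs are gauge equivalent if and only if their functions $wq(v)+f_{\bar\eta}(v)$ on $V\times\mathbb F_2$ are linearly equivalent.*

*(2) Suppose $\eta$ is not inflated from $V$. Then $(G,\omega)\approx(Q,\eta)$ if and only if $(G,\omega)\cong(Q,\eta)$. Moreover, $(G,\omega)\sim(Q,\eta)$ if and only if*

- *$(G,\omega)\cong(Q,\eta^{\pm1})$, or*
- *$Q\cong D_8$, $\eta$ has order $4$, and $(G,\omega)\cong(Q,\eta^{\pm1}\kappa)$.*

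For $Q\not\cong D_8$, the class $\eta$ is inflated exactly when $\eta^2=1$ [GMN, Lemma 4.2]. So where [GMN] excludes elementary abelian partners, part (2) excludes every group other than $Q$, and every cocycle other than $\eta^{\pm1}$ up to automorphisms.

**Corollary 5.** *The noncommutative twisted doubles of groups of order $8$ form exactly $13$ gauge equivalence classes of quasi-bialgebras.*

## 2. Preliminaries

### Modular categories

Let $\mathcal B$ be modular, with dimensions $d_X$, universal grading group $U$ and group of invertible objects $\Gamma$. Write $M_{X,Y}=c_{Y,X}c_{X,Y}$ for the monodromy and $\mathcal D^\perp$ for the centralizer of a fusion subcategory $\mathcal D$. We identify subgroups of $\Gamma$ with pointed subcategories. The following facts are standard [DGNO, GN, Mü1, Mü2].

**(M1)** The map $\gamma\mapsto M_{\gamma,-}$ is an isomorphism $\Gamma\to\widehat U$. For simple $X$ we have $\theta_{\gamma\otimes X}=\theta_\gamma\theta_XM_{\gamma,X}$.

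**(M2)** We have $\mathcal D^{\perp\perp}=\mathcal D$ and $\dim\mathcal D\,\dim\mathcal D^\perp=\dim\mathcal B$. If $\mathcal D\cap\mathcal D^\perp$ is trivial, then $\mathcal B=\mathcal D\boxtimes\mathcal D^\perp$ with modular factors. A simple object that centralizes $X\otimes X^*$ for all simple $X$ is invertible.

**(M3)** If $X,Y$ are simple and $M_{X,Y}$ is a scalar, then $X$ centralizes $Y\otimes Y^*$.

**(M4)** There is an equivalence from $\mathcal B\boxtimes\mathcal B^{\rm rev}$ to the Drinfeld center of $\mathcal B$. It sends $X\boxtimes Y$ to $X\otimes Y$, with half-braiding $c_{X,-}$ on $X$ and $c^{\rm rev}_{Y,-}$ on $Y$.

We abbreviate $b(\deg X,\deg Y)$ to $b(X,Y)$. The braiding $c^b$ has twist $b(X,X)\theta_X$ and monodromy $b(X,Y)b(Y,X)M_{X,Y}$.

If $a$ is an alternating bicharacter, then $(\mathcal B,c^{ab})$ and $(\mathcal B,c^b)$ are braided equivalent. Indeed, $a(x,y)=\psi(x,y)/\psi(y,x)$ for some bicharacter $\psi$, and $\psi$ gives the required tensor structure on the identity functor.

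### Twisted doubles

We give $\mathcal Z(G,\omega)$ its canonical spherical structure, which has positive dimensions and is preserved by tensor equivalences. Thus $(G,\omega)\sim(H,\eta)$ means that $\mathcal Z(G,\omega)$ has a second braiding that makes it equivalent to the modular category $\mathcal Z(H,\eta)$. We use these standard facts [GMN, NN, DGNO].

**(D1)** The simple objects supported on the conjugacy class of $g$ correspond to the simple modules over the group algebra of $C_G(g)$ twisted by
$$\beta_g(x,y)=\frac{\omega(g,x,y)\,\omega(x,y,g)}{\omega(x,g,y)}.$$
The twist is the scalar by which $g$ acts. So if $g$ has order $k$, then
$$\theta_X^k=\prod_{j=0}^{k-1}\omega(g,g^j,g).\tag{2.1}$$
The right side determines the class of $\omega|_{\langle g\rangle}$.

**(D2)** The objects supported on $1$ form $\operatorname{Rep}G$. The monodromy of $W\in\operatorname{Rep}G$ with the $g$-component of an object is the action of $g$ on $W$. The supports of the objects of a fusion subcategory $\mathcal D$ fill out a normal subgroup $N$, and $\mathcal D^\perp\cap\operatorname{Rep}G=\operatorname{Rep}(G/N)$.

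**(D3)** The Gauss sum $\sum_Xd_X^2\theta_X$ equals $|G|$. There is a braided equivalence $\mathcal Z(G,\omega)^{\rm rev}\simeq\mathcal Z(G,\omega^{-1})$. Hence $(G,\omega)\sim(G,\omega^{-1})$.

**(D4)** A Tannakian subcategory $\mathcal L=\operatorname{Rep}H$ of a nondegenerate braided fusion category $\mathcal B$ is *Lagrangian* if $|H|^2=\dim\mathcal B$. In that case the modules over the regular algebra $O$ of $\mathcal L$ form a pointed fusion category with group $H$ and center $\mathcal B$. This determines a class $\eta$ and a braided equivalence $\mathcal B\simeq\mathcal Z(H,\eta)$ that is the identity on $\operatorname{Rep}H$. Applied to $\operatorname{Rep}G\subset\mathcal Z(G,\omega)$, the construction returns $(G,\omega)$.

**Lemma 2.1.** *Let $\mathcal L$ be Lagrangian in $(\mathcal B,c)$. Suppose that $b(X,-)=1$ for all simple $X\in\mathcal L$ and that $c^b$ is nondegenerate. Then $(\mathcal B,c^b)$ and $(\mathcal B,c)$ are braided equivalent.*

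*Proof.* The two braidings agree on $\mathcal L$, so $\mathcal L$ is Lagrangian for both, with the same algebra $O$. The tensor product of $O$-modules uses only the half-braiding $c_{O,-}=c^b_{O,-}$. By (D4), both braided categories are the center of the same fusion category. ∎

## 3. Proof of Theorem 1

We begin, as in [Ni], by embedding $(\mathcal B,c')$ in $\mathcal B\boxtimes\mathcal B^{\rm rev}$. The factorization then comes from an analogue of Fitting's lemma for a map that is self-adjoint with respect to the $S$-matrix. All objects named by single letters in this proof are simple.

**Step 1. The two parts of an object.** By (M4), $X\mapsto(X,c'_{X,-})$ gives a fully faithful tensor functor $J:\mathcal B\to\mathcal B\boxtimes\mathcal B^{\rm rev}$. Write $J(X)=X_+\boxtimes X_-$. Then $X\cong X_+\otimes X_-$, and $c'_{X,-}$ is given by $c$ on $X_+$ and by $c^{\rm rev}$ on $X_-$.

If $W\subset X_+\otimes X_+^*$, then $W\boxtimes\mathbf 1$ is a summand of $J(X\otimes X^*)$. It therefore lies in the image of $J$, and must be $J(W)$. The same argument applies to the other factor. Thus
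$$\begin{aligned}W\subset X_+\otimes X_+^*&\ \Longrightarrow\ W_+=W,\ W_-=\mathbf 1,\\ W\subset X_-\otimes X_-^*&\ \Longrightarrow\ W_+=\mathbf 1,\ W_-=W.\end{aligned}\tag{3.1}$$
So $\mathbf 1$ is the only common constituent of $X_+^*\otimes X_+$ and $Y_-\otimes Y_-^*$. Hence $X_+\otimes Y_-$ is simple for all $X,Y$, and its monodromy is a scalar. By (M3),
$$X_+\text{ centralizes }Y_-\otimes Y_-^*,\qquad Y_-\text{ centralizes }X_+\otimes X_+^*.\tag{3.2}$$

**Step 2. An adjoint pair.** Put $\varphi(X)=X_+$. Apply the same construction to the braiding $(c')^{\rm rev}$, and write the image of $Y$ as $Y^\flat\boxtimes\psi(Y)$.

Both $\varphi$ and $\psi$ map the set of simple objects of a fusion subcategory onto the set of simple objects of a fusion subcategory. For $\varphi$, this holds because $\varphi$ commutes with duals and every simple summand of $J(X\otimes Y)$ is $J(W)$ for some $W\subset X\otimes Y$. The argument for $\psi$ is the same.

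Let $s(X,Y)=\operatorname{Tr}(M_{X,Y})/(d_Xd_Y)$. This matrix is symmetric and invertible, so a simple object is determined by its row. We claim that
$$s(\varphi X,Y)=\frac{\operatorname{Tr}(c_{Y,X}\,c'_{X,Y})}{d_Xd_Y}=s(X,\psi Y).\tag{3.3}$$

For the first equality, write $X=X_+\otimes X_-$ and suppress associators. Then
$$c'_{X,Y}=(c_{X_+,Y}\otimes1)(1\otimes c_{Y,X_-}^{-1}),\qquad c_{Y,X}=(1\otimes c_{Y,X_-})(c_{Y,X_+}\otimes1).$$
So $c_{Y,X}c'_{X,Y}$ is conjugate to $M_{X_+,Y}\otimes1_{X_-}$.

For the second, write $Y=Y^\flat\otimes\psi Y$ and invert the formula for $(c')^{\rm rev}_{Y,X}$. Then
$$c'_{X,Y}=(1\otimes c_{X,\psi Y})(c_{Y^\flat,X}^{-1}\otimes1),\qquad c_{Y,X}=(c_{Y^\flat,X}\otimes1)(1\otimes c_{\psi Y,X}).$$
So $c'_{X,Y}c_{Y,X}=1_{Y^\flat}\otimes M_{\psi Y,X}$. Taking traces proves (3.3).

**Step 3. The factorization.** By (3.3) and the symmetry of $s$,
$$s(\varphi\psi X,Y)=s(\psi X,\psi Y)=s(X,\varphi\psi Y).$$
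Since $\varphi\psi$ is a self-map of a finite set, some positive power $e$ of it is idempotent. It satisfies $s(eX,Y)=s(X,eY)$. By Step 2, its image is the set of simple objects of a fusion subcategory $\mathcal B_1$.

If $X\in\mathcal B_1\cap\mathcal B_1^\perp$, then for every $Y$,
$$s(X,Y)=s(eX,Y)=s(X,eY)=1.$$
Hence $X=\mathbf 1$. By (M2), $\mathcal B=\mathcal B_1\boxtimes\mathcal B_2$ with $\mathcal B_2=\mathcal B_1^\perp$.

**Step 4. If $X\in\mathcal B_1$, then $X_-$ is invertible.** The object $X$ lies in the image of $\varphi$. By (3.1), every $W\subset X\otimes X^*$ has $W_-=\mathbf 1$. But $X_-\otimes X_-^*$ is a summand of $X\otimes X^*$, and its constituents satisfy $W_-=W$. So $X_-\otimes X_-^*=\mathbf 1$.

**Step 5. If $Y\in\mathcal B_2$, then $Y_+$ is invertible.** Let $X$ be arbitrary and $W\subset X_+\otimes X_+^*$. Then $\varphi W=W$. For every $T$, the object $W$ centralizes $T_-$ by (3.2), so
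$$s(T,\psi W)=s(T_+,W)=s(T,W).$$
Thus $\psi W=W$, and therefore $W\in\mathcal B_1$.

It follows that $Y$ centralizes $X_+\otimes X_+^*$. So does $Y_-$, by (3.2), and hence so does $Y_+\subset Y\otimes Y_-^*$. By (3.2) again, $Y_+$ centralizes $X_-\otimes X_-^*$. Thus $Y_+$ centralizes every $X\otimes X^*$, and it is invertible by (M2).

**Step 6. The bicharacter.** Put $c''=c_1\boxtimes c_2^{\rm rev}$. When one argument is invertible, $c$ and $c^{\rm rev}$ differ by a scalar. So for $X\in\mathcal B_1$ and any $Y$, Step 4 shows that $c'_{X,Y}$ is a scalar multiple of $c_{X,Y}=c''_{X,Y}$. For $X\in\mathcal B_2$, Step 5 shows that it is a scalar multiple of $c^{\rm rev}_{X,Y}=c''_{X,Y}$.

By the hexagon axioms, $c'_{X,Y}=b(X,Y)c''_{X,Y}$ for all $X,Y$, with nonzero scalars $b(X,Y)$. The same axioms give $b(W,Y)=b(X,Y)b(X',Y)$ for $W\subset X\otimes X'$, and likewise in the second variable. Hence $b$ is a bicharacter of $U$. ∎

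As a first application, $\sim$ reduces to $\approx$ for all centerless groups.

**Corollary 3.1.** *Suppose $Z(G)=1$. Then $(H,\eta)\sim(G,\omega)$ if and only if $(H,\eta)\approx(G_1\times G_2,\omega_1\times\omega_2^{-1})$ for some decomposition $(G,\omega)\cong(G_1\times G_2,\omega_1\times\omega_2)$.*

*Proof.* Sufficiency follows from (D3). For necessity, apply Theorem 1 to $\mathcal Z(G,\omega)$ and the braiding coming from $\mathcal Z(H,\eta)$.

If a simple object $X_1\boxtimes X_2$ is supported on $1$, then each $X_i$ is supported on a single, necessarily central, element. So $X_i\in\operatorname{Rep}G$. Hence $\operatorname{Rep}G=\mathcal L_1\boxtimes\mathcal L_2$ with $\mathcal L_i\subset\mathcal B_i$. By (M2), $(\dim\mathcal L_i)^2\le\dim\mathcal B_i$, and equality must hold for both $i$. So $\mathcal L_i$ is Lagrangian in $\mathcal B_i$, and (D4) gives the decomposition of $(G,\omega)$.

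Finally, $\Gamma=\widehat G$, so $\operatorname{Rep}G$ has degree $0$ by (M1). Lemma 2.1 therefore removes $b$. ∎

## 4. Proof of Theorem 2

Write $\Gamma[n]=\{\gamma\in\Gamma:\gamma^n=\mathbf 1\}$. The implication (b)⇒(a) is trivial.

**(a)⇒(c).** Let $(\mathcal B,c)=\mathcal Z(A,\mu)$, and let $c'$ be a braiding with $(\mathcal B,c')\simeq\mathcal Z(G,\omega)$. Let $\mathcal K$ be the subcategory of objects with degree in $nU$. Its definition does not involve a braiding. By (M1), it is the centralizer of $\Gamma[n]$ for both $c$ and $c'$.

Since $\widehat A\subset\Gamma[n]$ and $\widehat A$ is its own $c$-centralizer, we have $\mathcal K\subset\widehat A$. So every simple object $\gamma$ of $\mathcal K$ is invertible, with $\gamma^n=\mathbf 1$ and $\theta_\gamma=1$.

Write $c'=(c_1\boxtimes c_2^{\rm rev})^b$ by Theorem 1. Then $U=U_1\times U_2$, so $\mathcal K=\mathcal K_1\boxtimes\mathcal K_2$. The group $\Gamma$ is an extension of a subgroup of $A$ by $\widehat A$. Hence $n^2U=0$, and $b$ is trivial on $nU\times nU$. Therefore the twist of $c'$ is also trivial on $\mathcal K$.

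Now regard $\mathcal K$ as a subcategory of $\mathcal Z(G,\omega)$. It is pointed, so its support is a central subgroup $N_0$. By (D2) and (M2),
$$\operatorname{Rep}(G/N_0)=\operatorname{Rep}G\cap\Gamma[n]=\operatorname{Rep}(G/N).$$
Thus $N_0=N$, and the simple objects of $\mathcal K$ provide the modules required in (c).

**(c)⇒(b).** Let $L$ be the group of elements of $\Gamma[n]$ supported in $N$. By (c), it is an extension of $N$ by $P=\widehat{G/N}$, so $|L|=|G|$. By (D2), $P$ centralizes $L$, so $\theta$ is constant on each coset of $P$ in $L$. By (c), these constants are all $1$. So $L$ is Lagrangian, and (D4) gives (b) with $A=\widehat L$.

**(c)⇒(d) for $n=p$.** The group $L$ is elementary abelian, and hence so is $N$. Choose a complement $C$ to $P$ in $L$. It is Tannakian and maps isomorphically onto $N$.

The regular algebra of $C$ is then a commutative algebra in the center of $\mathrm{Vec}_G^\omega$, with underlying object $\bigoplus_{z\in N}\mathbb C_z$. Its modules in $\mathrm{Vec}_G^\omega$ form a pointed fusion category with group $G/N$. The free module functor is a tensor functor inducing the projection $G\to G/N$. Hence $\omega$ is inflated from $G/N$.

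**(d)⇒(b) for $n=p$.** Let $\epsilon\in Z^2(G/N,N)$ define the central extension $G$, and let $\omega$ be inflated from $\bar\omega$. By [GMN, Theorem 2.1], $(G,\omega)\approx(G/N\times\widehat N,\mu)$, where
$$\mu\big((v_1,\chi_1),(v_2,\chi_2),(v_3,\chi_3)\big)=\chi_1(\epsilon(v_2,v_3))\,\bar\omega(v_1,v_2,v_3).\tag{4.1}$$
The group $G/N\times\widehat N$ is elementary abelian. ∎

## 5. Proof of Theorem 3

### The pair $(t,f)$

Choose coordinates on $E=\mathbb F_p^m$, with values in $\{0,\dots,p-1\}$. Direct computation gives the following.

- For $i\le j$, the cocycle $\zeta^{x_i\lfloor(y_j+z_j)/p\rfloor}$ has $t=0$ and $f=x_ix_j$.
- For $i<j<k$, the cocycle $\zeta^{x_iy_jz_k}$ has $t=x_i\wedge x_j\wedge x_k$ and $f=\binom p2x_ix_jx_k$.

These pairs are linearly independent, and $|H^3(E,\mathbb C^*)|=p^{m+\binom m2+\binom m3}$ by the Künneth formula. So $(t,f)$ determines $\mu$.

For odd $p$, the function $f$ is a quadratic form. For $p=2$, it has degree at most $3$ and $t$ is its third difference. In both cases $\ell_r(x)$ is bilinear on $R\times E$.

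Let $\mathcal B=\mathcal Z(E,\mu)$ and $\Lambda=\Lambda(t,f)$. Let $X,Y,W$ be simple objects with supports $x,y,w$. Then
$$\theta_X^p=\zeta^{f(x)},\qquad [\,M_{X,Y}\otimes1,\ 1\otimes M_{Y,W}\,]=\zeta^{t(y,x,w)},\tag{5.1}$$
where the bracket is the group commutator on $X\otimes Y\otimes W$. The first formula is (2.1). The second is the familiar Borromean-ring interpretation of $t$. To check it, note that the associator is a scalar and that the two operators are $y|_X\otimes x|_Y\otimes1$ and $1\otimes w|_Y\otimes y|_W$. Their commutator is $\beta_y(x,w)/\beta_y(w,x)$.

Taking supports gives a surjection $\bar U=U/pU\to E$. By (5.1), the pullback $(\bar t,\bar f)$ of $(t,f)$ to $\bar U$ is determined by the braiding.

By (D1), the supports of the invertible objects are exactly the elements of $R$. If $\gamma\in\Gamma$ has support $r$, then (M1) and (5.1) give
$$M_{\gamma,X}^p=\zeta^{\ell_r(x)}.\tag{5.2}$$
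So the $p$-th powers of the characters of $U$ are exactly the characters $\zeta^\ell$ with $\ell\in\Lambda$. In particular, $|\Lambda|=|\Gamma^p|$.

We also need a cancellation remark. Let
$$D=\{d\in\bar U:\ \bar t(d,\cdot,\cdot)=0,\ \bar f(\cdot+d)=\bar f\}.$$
Suppose a pair pulls back to $(\bar t,\bar f)$ along a linear surjection. The kernel lies in $D$, so this pair is the direct sum of a zero pair and the pair induced on $\bar U/D$. Its dimension therefore determines it up to isomorphism. This proves part (1).

### Necessity in (2)

Suppose $(\mathcal B,c')\simeq\mathcal Z(E,\mu')$, and write $c'=(c_1\boxtimes c_2^{\rm rev})^b$. By (5.1), the factorization gives
$$\bar U=\bar U_1\oplus\bar U_2,\qquad(\bar t,\bar f)=(\bar t_1,\bar f_1)\oplus(\bar t_2,\bar f_2).$$
Reversing a braiding inverts its twists and monodromies. A scalar commutator is unchanged when both operators are inverted or rescaled. So the pair on $\bar U$ determined by $c'$ is
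$$(\bar t,\ \bar f_1-\bar f_2+\sigma),\qquad\text{where }\zeta^{\sigma(X)}=b(X,X)^p.$$
In each variable, $b^p$ is the $p$-th power of a character of $U$. By (5.2), $b^p$ is given by a bilinear form in $\Lambda\otimes\Lambda$. Thus $\sigma$ has the required form.

It remains to pass from $\bar U$ to $E$. If $p=2$, signs do not matter and we may replace the decomposition of $\bar U$ by the trivial one. If $p$ is odd, $D$ is the intersection of the radicals of $\bar t$ and $\bar f$. In either case $D=(D\cap\bar U_1)\oplus(D\cap\bar U_2)$.

Choose a subspace of $D$ of dimension $\dim\bar U-\dim E$ that is compatible with this sum. The forms in $\Lambda$ vanish on $D$, so all the data descend to the quotient by this subspace. By cancellation, the two resulting pairs are isomorphic to $(t,f)$ and $(t',f')$.

Finally, $\Lambda(t,f_1-f_2+\sigma)\subset\Lambda$ by the definition of $\Lambda$. Both spaces have order $|\Gamma^p|$, so they are equal.

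### Sufficiency in (2)

Multiplication by $-1$ on $E_2$ identifies $(t,f_1-f_2)$ with $(t_1,f_1)\oplus(-t_2,-f_2)$. By (D3), this pair gives a category tensor equivalent to $\mathcal B$, and it has the same $\Lambda$. So it suffices to treat $(t,f+\sigma)$, assuming $\Lambda(t,f+\sigma)=\Lambda$.

Choose $r_i\in R$ such that the forms $\ell_i=\ell_{r_i}$ are a basis of $\Lambda$. Write $\sigma=\sum a_{ij}\ell_i\ell_j$ with $a_{ij}\in\mathbb Z$, and define
$$T(x)=x+\sum_{i,j}(a_{ij}+a_{ji})\,\ell_j(x)\,r_i .$$

We claim that $T$ is invertible. It induces the identity on $E/R$. It fixes $R_0=\{r\in R:\ell_r=0\}$ pointwise, because $\ell_j(r)=\ell_r(r_j)$. The linear form attached to $r\in R$ by $f+\sigma$ is $\ell_{Tr}$. So the hypothesis on $\Lambda$ says that $T$ is surjective on $R/R_0\cong\Lambda$. This proves the claim.

Choose $\gamma_i\in\Gamma$ with support $r_i$. Put $\xi=e^{2\pi i/p^2}$ and define $h_i:U\to\mathbb Z/p^2$ by $M_{\gamma_i,X}=\xi^{h_i(X)}$. By (5.2), $h_i(X)\equiv\ell_i(x)\pmod p$. Regard $\chi\in E^*$ as the object $\zeta^\chi$ of $\operatorname{Rep}E$. Then $h_i(\chi)=p\chi(r_i)$ by (D2). Set
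$$b(X,Y)=\xi^{\sum a_{ij}h_i(X)h_j(Y)}.$$

The braiding $c^b$ agrees with $c$ on $\operatorname{Rep}E$, and its monodromy between $\chi$ and $X$ is $\zeta^{\chi(Tx)}$. Since $T$ is invertible, a simple object that centralizes all of $\mathcal B$ must lie in $\operatorname{Rep}E$, and must then be trivial. Thus $c^b$ is nondegenerate, with Lagrangian subcategory $\operatorname{Rep}E$.

By (D4) and (D2), $(\mathcal B,c^b)\simeq\mathcal Z(E,\mu'')$ for some $\mu''$, and $X$ has support $Tx$ there. By (5.1), the pullback of the pair of $\mu''$ along $T$ is $(t,f+\sigma)$. ∎

## 6. Proof of Theorem 4

Write $Z=Z(Q)=\langle z\rangle$, and let $\bar q$ be the nondegenerate polar form of $q$.

### 6.1. Inflated classes

By (4.1), $(Q,\eta)\approx(V\times\mathbb F_2,\mu)$ with $f_\mu(v,w)=wq(v)+f_{\bar\eta}(v)$. The third difference of this function satisfies
$$t\big((v,w),(v',0),(0,1)\big)=\bar q(v,v').$$
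So an element of $R$ has $v=0$. The same formula shows that $(0,1)\notin R$. Hence $R=0$.

If $(G,\omega)\sim(Q,\eta)$, then Theorem 2 gives $(G,\omega)\approx(V\times\mathbb F_2,\mu')$ for some $\mu'$. By Theorem 3, $\mu'$ is conjugate to $\mu$. Since $f$ determines $t$ when $p=2$, part (1) follows.

### 6.2. Facts about $Q$

The image of $\operatorname{Aut}Q$ in $GL(V)$ is $O(q)$. By Witt's theorem, it is transitive on the vectors with $q=1$. If $Q\not\cong D_8$, these vectors span $V$, and $V$ contains an anisotropic plane. Consequently such a group $Q$ is generated by subgroups isomorphic to $Q_8$.

We recall the following from [GMN, §§4–5].

- $H^3(Q_8,\mathbb C^*)=\mathbb Z/8$, with trivial action of $\operatorname{Aut}Q_8$.
- $H^3(D_8,\mathbb C^*)$ has order $16$ and restricts onto $H^3(C_4,\mathbb C^*)$.

Let $s_1,s_2$ represent the two classes of noncentral involutions of $D_8$. Restriction to $C_4$, $\langle s_1\rangle$ and $\langle s_2\rangle$ gives a homomorphism
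$$H^3(D_8,\mathbb C^*)\to\mathbb Z/4\times\mathbb Z/2\times\mathbb Z/2,\qquad\eta\mapsto(k;\varepsilon_1,\varepsilon_2).\tag{6.1}$$
Inflated classes have $k=0$ by (2.1), and they realize all four pairs $(\varepsilon_1,\varepsilon_2)$. So (6.1) is surjective, hence an isomorphism, and $\eta$ is inflated exactly when $k=0$.

In these coordinates $\kappa=(0;1,1)$. Outer automorphisms fix $k$ and swap $\varepsilon_1$ and $\varepsilon_2$. The class $\eta$ has order $4$ exactly when $k$ is odd, that is, when $\eta(z,z,z)=-1$.

### 6.3. Objects supported in the center

Let $(\mathcal B,c)=\mathcal Z(Q,\eta)$. The simple objects supported on $1$ are the characters in $\widehat V$ and the faithful irreducible representation $\rho$, which has $d_\rho^2=|V|$.

The simple objects supported on $z$ are the simple modules of the twisted group algebra $\mathbb C^{\beta_z}Q$. Its basis element $u_z$ is central, because $\beta_z(z,g)=\beta_z(g,z)$. It satisfies $u_z^2=\eta(z,z,z)$ and acts by the twist.

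For each square root $\vartheta$ of $\eta(z,z,z)$, the quotient by $u_z-\vartheta$ is a twisted group algebra of $V$. Let $a_\vartheta$ be its alternating commutator form, with values in $\mathbb F_2$. Since commutators in $Q$ are given by $z^{\bar q}$, we have
$$a_\vartheta+a_{-\vartheta}=\bar q.$$
The theory of projective representations of abelian groups now gives the following.

- The simple objects supported in $Z$ form four $\widehat V$-orbits: $\widehat V$, $\{\rho\}$, and one orbit supported on $z$ for each twist $\pm\vartheta$.
- Each orbit has $\sum d^2=|V|$.
- For each such object $Y$, the product $Y\otimes Y^*$ is the sum of the characters in its stabilizer $S_Y\le\widehat V$.
- The orbit supported on $z$ with twist $\vartheta$ consists of invertible objects exactly when $a_\vartheta=0$.

Thus either $\Gamma=\widehat V$, or $\Gamma=\widehat V\cup\delta\widehat V$ for an invertible object $\delta$ supported on $z$. In the second case we say that *$\delta$ exists*. Both $\theta_\delta$ and $\delta^2\in\widehat V$ are independent of the choice of $\delta$.

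**Lemma 6.1.** *If $|Q|=8$, or if $\eta|_Z$ is trivial, then $\delta$ exists.*

*Proof.* We must show that $a_\vartheta\in\{0,\bar q\}$. This is automatic if $\dim V=2$, so assume $\dim V\ge4$.

Let $H_0$ be the kernel of restriction $H^3(Q,\mathbb C^*)\to H^3(Z,\mathbb C^*)$, and let $I\le H_0$ be the subgroup of inflated classes. Since $H^2(Z,\mathbb C^*)=0$, the Lyndon–Hochschild–Serre spectral sequence embeds $H_0/I$ in the kernel of
$$d_2:H^2(V,\widehat Z)\to H^4(V,\mathbb C^*).$$
This differential is the cup product with the extension class [HS].

Identify $H^*(V,\mathbb F_2)$ with a polynomial ring, so that the extension class is $q$. If $q'$ lies in the kernel of $d_2$, then the integral Bockstein of $qq'$ vanishes. Hence $\operatorname{Sq}^1(qq')=0$, that is,
$$q'\operatorname{Sq}^1q=q\operatorname{Sq}^1q'.$$
The polynomial $q$ is irreducible, because it has rank at least $4$. It does not divide $\operatorname{Sq}^1q$, because on an anisotropic plane the two polynomials become $x^2+xy+y^2$ and $xy(x+y)$. So $q'\in\{0,q\}$, and $|H_0/I|\le2$.

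It follows that automorphisms of $Q$ change $\eta\in H_0$ only by inflated classes. Multiplying by an inflated cocycle does not change $\beta_z$. Hence $a_1$ is $O(q)$-invariant.

Let $q(x)=1$. Invariance under the reflection $v\mapsto v+\bar q(v,x)x$ gives $a_1(x,\cdot)=\varepsilon(x)\bar q(x,\cdot)$ for some $\varepsilon(x)\in\mathbb F_2$. These vectors $x$ form one orbit and span $V$. So $\varepsilon$ is constant, and $a_1\in\{0,\bar q\}$. ∎

**Lemma 6.2.** *Suppose $\delta$ exists. Then $\delta^2=\mathbf 1$, unless $Q\cong D_8$ and $\eta$ has order $4$. In that case $\delta^2$ is the character with kernel $C_4$.*

*Proof.* For $Q_8$, every automorphism fixes the class $\eta$. It therefore fixes the character $\delta^2$, which must be trivial. For any $Q\not\cong D_8$, restricting $\delta$ shows that $\delta^2$ is trivial on each subgroup isomorphic to $Q_8$. These subgroups generate $Q$.

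For $D_8$, let $X$ be a simple object supported on the class $\{s,sz\}$ of a noncentral involution. Then $\delta\otimes X$ has the same support, so $\theta_{\delta\otimes X}^2=\theta_X^2$ by (2.1). Hence
$$\delta^2(s)=M_{\delta,X}^2=\theta_\delta^{-2}=\eta(z,z,z).$$
The noncentral involutions generate $D_8$, so the result follows from §6.2. ∎

*From now on, $\eta$ is not inflated.* The implication (c)⇒(d) of Theorem 2, with $n=2$, then gives
$$\delta^2=\mathbf 1\ \Longrightarrow\ \theta_\delta\ne1.\tag{6.2}$$

### 6.4. Braided equivalences

By (D4), it suffices to show that every Lagrangian subcategory $\mathcal L$ of $\mathcal B$ is the image of $\operatorname{Rep}Q$ under a braided autoequivalence.

Suppose $\mathcal L\ne\operatorname{Rep}Q$. Its support is a nontrivial normal subgroup, so it contains $z$. Hence $\mathcal L$ contains a simple object $Y$ supported on $z$, with $\theta_Y=1$. By (2.1), $\eta|_Z$ is trivial. By Lemmas 6.1 and 6.2, $\delta$ exists and $\delta^2=\mathbf 1$. By (6.2), $\theta_\delta=-1$.

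The object $\delta\otimes\rho$ is supported on $z$, has twist $1$, and is fixed by $\widehat V$. It is therefore the only object in its orbit, and $Y=\delta\otimes\rho$. Since $S_Y=\widehat V$, we also have $\widehat V\subset\mathcal L$. By dimension, $Y$ and the elements of $\widehat V$ are all the simple objects of $\mathcal L$.

Write $M_{\delta,X}=(-1)^{h(X)}$. Since $\delta$ has order $2$ and self-braiding $-1$, the assignment $X\mapsto\delta^{h(X)}\otimes X$ is a braided autoequivalence [EM, Theorem 1.1]. It carries $\operatorname{Rep}Q$ to $\mathcal L$. This proves the first assertion of part (2).

### 6.5. Tensor equivalences: one factor is pointed

Suppose $(\mathcal B,c')\simeq\mathcal Z(G,\omega)$, and write $c'=(c_1\boxtimes c_2^{\rm rev})^b$. Let $\theta'$ be the twist of $c'$. By (D3),
$$\sum_Xd_X^2\theta'_X=|G|=|Q|.\tag{6.3}$$
We claim that $\mathcal B_1$ or $\mathcal B_2$ is pointed.

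Write $\rho=\rho_1\boxtimes\rho_2$. The objects $\rho_i$ are both supported on $1$ or both supported on $z$. Decomposing $\rho\otimes\rho^*$ gives $\widehat V=S_1\times S_2$, where $S_i=S_{\rho_i}=\widehat V\cap\mathcal B_i$.

If $S_2=1$, then $\mathcal B_2$ centralizes $\widehat V$ and so is supported in $Z$. Every simple $Y\in\mathcal B_2$ then has $S_Y\subset S_2=1$, so $\mathcal B_2$ is pointed. The case $S_1=1$ is symmetric.

Suppose both $S_i$ are nontrivial. Then $1<d_{\rho_i}<d_\rho$, so both $\rho_i$ are supported on $z$. Their stabilizers differ, so they represent the two orbits on $z$, say with twists $\vartheta$ and $-\vartheta$. In particular, $\Gamma=\widehat V$. By (M1) and (D2), the objects of degree $0$ are exactly those supported in $Z$.

On objects of degree $0$, the bicharacter $b$ does not affect the twist. So on the orbits of $\mathbf 1,\rho,\rho_1,\rho_2$ the twist $\theta'$ takes the constant values
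$$1,\quad-1,\quad\vartheta,\quad-\vartheta^{-1}.$$
If $\deg X\ne0$, then (M1) applied to $c'$ shows that $\chi\mapsto\theta'_{\chi\otimes X}/\theta'_X$ is a nontrivial character of $\widehat V$. So the orbit of $X$ contributes $0$ to (6.3).

The Gauss sum is therefore $|V|(\vartheta-\vartheta^{-1})$, which has real part $0$. This contradicts (6.3) and proves the claim.

On a pointed category, a braiding and its reverse differ by a bicharacter. So $c'$ is a bicharacter multiple of $c$ or of $c^{\rm rev}$. Replacing $\eta$ by $\eta^{-1}$ if necessary, we may assume that $c'=c^b$.

### 6.6. Tensor equivalences: the bicharacter

The objects in $\widehat V$ centralize $\Gamma$, so they have degree $0$. Let $u=\deg\rho$. By (M1) and (D2), $\{0,u\}$ is the annihilator of $\widehat V$ in $U$. For $\mathcal L=\operatorname{Rep}Q$, the condition on $b$ in Lemma 2.1 reads $b(u,-)=1$.

**Case A: $\Gamma=\widehat V$.** Here $u=0$, so $(\mathcal B,c^b)\simeq(\mathcal B,c)$ by Lemma 2.1.

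**Case B: $\delta$ exists and $\delta^2=\mathbf 1$.** Now $U$ is an elementary abelian $2$-group. Write $M_{\delta,-}=(-1)^h$, so that $h(u)=1$. Put $b_0(x,y)=(-1)^{h(x)h(y)}$, and write
$$b=b_1b_0^j,\qquad j\in\{0,1\},\quad b_1(u,u)=1.$$
The braidings $c^{b_1}$ and $c^b$ have the same monodromy, so $c^{b_1}$ is nondegenerate.

Write $b_1(u,-)=(-1)^g$, so that $g(u)=0$. The alternating bicharacter $a(x,y)=(-1)^{h(x)g(y)+g(x)h(y)}$ satisfies $(ab_1)(u,-)=1$. By Lemma 2.1,
$$(\mathcal B,c^{b_1})\simeq(\mathcal B,c^{ab_1})\simeq(\mathcal B,c).$$

It remains to exclude $j=1$. Let $\theta^1$ be the twist of $c^{b_1}$. By (M1), $(-1)^h$ is the $c^{b_1}$-monodromy with some $\gamma\in\Gamma$. We have $\gamma\notin\widehat V$, because $\widehat V$ still centralizes $\rho$. Since $\deg\gamma\in\{0,u\}$, it follows that $\theta^1_\gamma=\theta_\gamma=\theta_\delta$. If $j=1$, then
$$\sum_Xd_X^2\theta'_X=\sum_Xd_X^2\theta^1_X(-1)^{h(X)}=\theta_\delta^{-1}\sum_Xd_X^2\theta^1_{\gamma\otimes X}=\theta_\delta^{-1}|Q|.$$
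This contradicts (6.2) and (6.3). Hence $j=0$ and $(\mathcal B,c^b)\simeq(\mathcal B,c)$.

**Case C: $Q=D_8$ and $\eta$ has order $4$.** By Lemma 6.2, this is the only remaining case, and $\Gamma\cong\mathbb Z/4\times\mathbb Z/2$ with $\Gamma[2]=\widehat V$. Write $M_{\delta,-}=i^h$ with $h:U\to\mathbb Z/4$. Then $h(u)=2$, and $h(X)$ is odd exactly when $X$ is supported outside $C_4$.

Put $b_0(x,y)=i^{h(x)h(y)}$. Then
$$b_0(u,-)=b_0(-,u)=(-1)^h,\qquad b_0(u,u)=1.$$
So $c^{b_0}$ agrees with $c$ on $\operatorname{Rep}Q$, and it has the same monodromy between $\operatorname{Rep}Q$ and $\mathcal B$. It follows that $c^{b_0}$ is nondegenerate, with Lagrangian subcategory $\operatorname{Rep}Q$. By (D4) and (D2), there is a braided equivalence $(\mathcal B,c^{b_0})\simeq\mathcal Z(Q,\eta'')$ that preserves supports.

The twists of objects supported outside $C_4$ are multiplied by $i$, and the others are unchanged. By (2.1) and (6.1), $\eta''=\eta\kappa$. In particular,
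$$(D_8,\eta)\sim(D_8,\eta\kappa).\tag{6.4}$$

Now consider the given $b$. Since $u$ annihilates $\Gamma[2]$, we have $u\in2U$. So $b(u,-)$ is the square of a character, and equals $1$ or $(-1)^h$. Hence $b=b_1b_0^j$ with $j\in\{0,1\}$ and $b_1(u,-)=1$. By Lemma 2.1,
$$(\mathcal B,c^b)\simeq(\mathcal B,c^{b_0^j})\simeq\mathcal Z(Q,\eta\kappa^j).$$

In all three cases, $(G,\omega)$ is braided equivalent to one of the pairs listed in Theorem 4(2). None of these pairs is inflated, so §6.4 upgrades $\approx$ to $\cong$. Conversely, all the listed pairs are gauge equivalent to $(Q,\eta)$, by (D3) and (6.4). This completes the proof of Theorem 4. ∎

## 7. Proof of Corollary 5

The groups $C_8$ and $C_4\times C_2$ carry no nonzero alternating trilinear form, so their twisted doubles are commutative. It remains to consider $E=\mathbb F_2^3$, $Q_8$ and $D_8$. By Theorem 2, the inflated classes on $Q_8$ and $D_8$ give doubles equivalent to doubles of $E$. By Theorem 4(2), the other classes admit no equivalence with a double of a different group.

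**The group $E$.** Here $f$ is an arbitrary function on the seven points of the Fano plane. The double is noncommutative exactly when $t\ne0$, that is, when $f$ has support of odd size. In that case $R=0$. By Theorem 3, the gauge classes correspond to the $GL_3(\mathbb F_2)$-orbits of odd subsets. These are represented by a point, a line, a triangle, the complement of two points, and the whole plane. This gives **5** classes.

**The group $Q_8$.** The non-inflated classes are $\pm1,\pm2,\pm3\in\mathbb Z/8$, and automorphisms act trivially. Theorem 4(2) gives **3** classes.

**The group $D_8$.** We use the coordinates (6.1) and Theorem 4(2). For $k=2$, the only identification is the swap of $\varepsilon_1$ and $\varepsilon_2$. This gives **3** classes. For $k=\pm1$, we may also change the sign of $k$ and add $(0;1,1)$. The only remaining invariant is $\varepsilon_1+\varepsilon_2$, which gives **2** classes.

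The total is $5+3+3+2=13$. ∎

In the notation of [GMN, §5], the identifications among the $20$ braided classes are exactly
$$\gamma^k\sim\gamma^{-k}\ \ (k=1,2,3),\qquad\alpha_1\alpha_3\sim\alpha_1\alpha_3^3,\qquad\alpha_3\sim\alpha_3^3\sim\alpha_1\alpha_2\alpha_3\sim\alpha_1\alpha_2\alpha_3^3 .$$

## References

[DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010).

[EM] C. Edie-Michell, *Simple current auto-equivalences of modular tensor categories*, arXiv:1902.09498.

[F+] C. Fechisin, K. Cooney, M. Raja, V. V. Albert, D. J. Williamson, K. Kawagoe, S. Musser, *Clifford-hierarchy stabilizer formalism with applications to twisted quantum doubles*, arXiv:2610.00464.

[GMN] C. Goff, G. Mason, S.-H. Ng, *On the gauge equivalence of twisted quantum doubles of elementary abelian and extra-special 2-groups*, arXiv:math/0603191.

[GN] S. Gelaki, D. Nikshych, *Nilpotent fusion categories*, Adv. Math. 217 (2008).

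[HS] G. Hochschild, J.-P. Serre, *Cohomology of group extensions*, Trans. Amer. Math. Soc. 74 (1953).

[LL] B. Li, G. Liu, *On gauge equivalence of twisted quantum doubles*, arXiv:2408.09353.

[MaNi] I. Marshall, D. Nikshych, *On the Brauer–Picard groups of fusion categories*, arXiv:1603.04318.

[MMU] K. Maya, A. Mejía Castaño, B. Uribe, *Classification of pointed fusion categories of dimension $p^3$ up to weak Morita equivalence*, arXiv:1808.05139.

[MNg] G. Mason, S.-H. Ng, *Group cohomology and gauge equivalence of some twisted quantum doubles*, arXiv:math/0002246.

[MS] M. Mignard, P. Schauenburg, *Morita equivalence of pointed fusion categories of small rank*, arXiv:1708.06538.

[MU] A. Muñoz, B. Uribe, *Classification of pointed fusion categories of dimension 8 up to weak Morita equivalence*, arXiv:1707.03381.

[Mü1] M. Müger, *On the structure of modular categories*, Proc. London Math. Soc. 87 (2003).

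[Mü2] M. Müger, *From subfactors to categories and topology II*, arXiv:math/0111205.

[Na] D. Naidu, *Categorical Morita equivalence for group-theoretical categories*, arXiv:math/0605530.

[Ni] D. Nikshych, *Classifying braidings on fusion categories*, arXiv:1801.06125.

[NN] D. Naidu, D. Nikshych, *Lagrangian subcategories and braided tensor equivalences of twisted quantum doubles of finite groups*, arXiv:0705.0665.

[U] B. Uribe, *On the classification of pointed fusion categories up to weak Morita equivalence*, arXiv:1511.05522.
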